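\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Surface points of the critical midpoint cluster in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of critical site percolation have suggested that the cluster
grown from the midpoint of a large $d$-dimensional hypercube reaches about
$2d$ surface points on average when $d$ is large. This conjecture is proved
and sharpened here. For all sufficiently large $d$, the average is shown to
converge to a constant $b_\infty$, with an error at most of order $L^{-2}$
in the linear size $L$. The constant has an asymptotic expansion to all
orders in $1/d$, which begins $b_\infty=2d+3/2+13/(4d)+O(d^{-2})$. If paths
along the surface are forbidden, the limit is $1+2/d+9/(2d^2)+O(d^{-3})$.
Earlier rigorous work gave bounds on such averages, without a limit. The
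proof rests on a lace expansion whose coefficients depend only locally on
the shape of the system.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Percolation is the simplest model of a geometric phase transition, and above
six dimensions its critical clusters are expected to resemble branching
processes. On the hypercubic lattice, mean-field behavior has been
established in sufficiently high dimensions by Hara and Slade for
bonds~\cite{hs} and by Heydenreich and Matzke for sites~\cite{hm}. Less is
known about the way a critical cluster meets a free surface. The branching
picture predicts the exponents there, but the amplitudes depend on how the
cluster avoids itself in the last few layers, where translation invariance
is lost.

Baek, Minnhagen, and Kim proposed to probe the surface from the
midpoint~\cite{bmk}. Let the sites of $\Lambda_L=\{-L,\dots,L\}^d$ be
occupied independently with the critical probability $p_c$, and take the
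midpoint $0$ to be occupied. Let $b(L)$ be the expected number of surface
points in its cluster inside $\Lambda_L$. Let $b'(L)$ be the same
expectation when a path must stop at the first surface point it meets. From
simulations up to $d=10$, those authors concluded that $b$ stays finite in
high dimensions, and they fitted it to the form
$b_\infty+B'L^{-\Delta}$. They conjectured that $b_\infty\approx2d$ and
$b'_\infty\to1$ as $d\to\infty$.

In the mathematical literature these surface points are called pioneers, and
$b'(L+1)$ is the site version of the quantity $\varphi_{p_c}(\Lambda_L)$ of
Duminil-Copin and Tassion~\cite{dct}. It is at least one in every dimension,
by an argument going back to Hammersley~\cite{ham}. Upper bounds have been
obtained for high-dimensional bond percolation. The expected number of
pioneers was shown to be bounded for cubes by van der Hofstad and
Sapozhnikov~\cite{vdhs}, and for half-spaces by Hutchcroft, Michta, and
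Slade~\cite{hms}. For spread-out bonds, Duminil-Copin and Panis found an
upper bound on $\varphi_{p_c}$ that approaches one as the range
grows~\cite{dcp}. Most recently, Panis and Schapira proved boundedness
uniformly over all sets~\cite{ps}, and Asselah and Schapira compared the
expected number of pioneers, up to constant factors, with the exit
probability of a random walk~\cite{as}. These results do not give the
existence or the value of a limit.

In this work, we prove the following for site percolation. There is a $d_0$
such that, for each $d\ge d_0$, there are constants $b_\infty$ and $C_d$ with
\begin{equation}
|b(L)-b_\infty|+|b'(L)-p_cb_\infty|\le C_dL^{-2}
\label{eq:main1}
\end{equation}
for all $L\ge1$. Moreover, $b_\infty/(2d)$ and $b'_\infty=p_cb_\infty$ have
asymptotic expansions to all orders in $1/d$ with rational coefficients, and
\begin{align}
b_\infty&=2d+\frac32+\frac{13}{4d}+O(d^{-2}),\label{eq:main2}\\
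b'_\infty&=1+\frac2d+\frac{9}{2d^2}+O(d^{-3}).\label{eq:main3}
\end{align}
In Sec.~\ref{sec:lace}, we set up the lace expansion in an arbitrary region
and estimate how it depends on that region. In Sec.~\ref{sec:res}, we apply
it to the bulk, to a flat surface, and to the cube. Section~\ref{sec:sum}
contains a summary and states what remains open.

\section{Lace expansion}
\label{sec:lace}

Throughout, $\Omega=2d$ and $1/\Omega\le p\le p_c$. We write $J$ for the
adjacency matrix and $D=J/\Omega$. Constants written $C$ or implied by
$O(\cdot)$ do not depend on $d$ or $p$, whereas $C_d$ may depend on $d$.
They may all depend on fixed integers such as $k$, $m$, and $n$ below, and
$d$ is taken large in terms of those integers.

An \emph{occupied path} from $x$ is a self-avoiding path that starts at $x$
and whose other sites are occupied. For $x,y\in S\subset\Zd$, let $G_S(x,y)$
be the probability that such a path reaches $y$ inside $S$. The matrix $G_S$
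is symmetric with unit diagonal. We omit the subscript for $S=\Zd$ and write
$G(0,x)=\delta(x)+p\tau(x)$. Thus $\tau(0)=0$, and for $x\ne0$ the value
$\tau(x)$ is the probability that a path with occupied interior joins $0$ to
$x$.

We use the following published results. The van den Berg--Kesten (BK)
inequality bounds the probability that increasing events occur on disjoint
sets of sites by the product of their probabilities~\cite{bk}. For large $d$
we have $1/\Omega<p_c\le2/\Omega$~\cite{kesten}, and Theorem~1.1 of
Ref.~\cite{hm} gives the infrared bound
\begin{equation}
p|\hat\tau(\theta)|\le\frac{|\hat D(\theta)|+C/d}{1-\hat D(\theta)}
\label{eq:ir}
\end{equation}
on the Fourier transform, uniformly in $p\le p_c$. In these dimensions all
clusters are finite at $p_c$, and $\chi(p)=\sum_yG(0,y)$ is finite below
$p_c$ and diverges as $p\uparrow p_c$~\cite{hm}. Finally, the average of
$(1-\hat D)^{-k}$ over the Brillouin zone is at most $C$ for large
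$d$ (Proposition~5.5 of Ref.~\cite{book}).

We need one consequence for the convolution powers of $T=p\tau$. For
$k\ge1$,
\begin{equation}
T^{*k}(x)\le
\begin{cases}
C\Omega^{-k/2},&x=0,\\
C\Omega^{-(k+1)/2},&x\ne0.
\end{cases}
\label{eq:conv}
\end{equation}
These bounds hold for $D^{*k}$, because a walk from $0$ to $x$ takes at
least two steps along any axis $a$ that it uses and for which $x_a=0$.
Separating the first step of a path gives $T\le2D*G$. Hence
$G^{*k}\le\delta+2kD*G^{*k}$, and
\[
T^{*k}\le CD^{*k}+CD^{*(k+1)}*G^{*k}.
\]
By the Cauchy--Schwarz inequality, the last convolution is at most
$[D^{*(2k+2)}(0)]^{1/2}\|G^{*k}\|_2$. Equation~(\ref{eq:ir}) gives
$\|G^{*k}\|_2\le C$ for $p<p_c$, and monotone convergence extends this to
$p_c$. This proves Eq.~(\ref{eq:conv}).

The expansion itself is that of Ref.~\cite{hs} in the site form of
Ref.~\cite{hm}. We repeat its derivation, since we need it in an arbitrary
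set $S$. Declare all sites outside $S$ vacant. For a set $A$, let
$G_S^A(x,y)$ be the probability of an occupied path from $x$ to $y$ with no
site in $A$, except possibly $x$. We say that $x$ reaches $y$ \emph{through}
$A$ if there is an occupied path from $x$ to $y$, but none of this kind. The
\emph{cut sites} of the connection are the sites other than $x$ that lie on
all occupied paths from $x$ to $y$. They include $y$, and all paths visit
them in the same order. Let $E(x,u;A)$ be the event that $x$ reaches $u$
through $A$, but does not reach any earlier cut site of that connection
through $A$. Then $x$ reaches $y$ through $A$ if and only if $E(x,u;A)$
holds for some cut site $u$, and this $u$ is unique.

Let $\mathcal C$ be the set reached by occupied paths from $x$ that avoid
$u$, and let $\bar{\mathcal C}$ be $\mathcal C$ together with its neighbors.
Given that $x$ reaches $u$, the site $u$ is a cut site for $y$ precisely
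when some occupied path from $u$ to $y$ has no site in $\bar{\mathcal C}$
except $u$. Both $\mathcal C$ and $E(x,u;A)$ are decided by the sites of
$\bar{\mathcal C}$. Conditioning on these sites gives
\begin{equation}
G_S(x,y)-G_S^A(x,y)=\sum_u\mathbb E\bigl[\ind_{E(x,u;A)}
G_S^{\bar{\mathcal C}}(u,y)\bigr].
\label{eq:step}
\end{equation}
We start with $A=\Zd$, for which $G_S^A$ is the identity, and apply
Eq.~(\ref{eq:step}) repeatedly to its own last factor. The $N$th term
involves sites $u_0=x,u_1,\dots,u_N$ and independent configurations
$\omega_1,\dots,\omega_N$, which we call levels. Let $I_S$ be the indicator
that $u_0\in S$ and that $E_i=E(u_{i-1},u_i;A_{i-1})$ holds in
$\omega_i\cap S$ for every $i$. Here $A_0=\Zd$, and $A_i$ is the set
$\bar{\mathcal C}$ of level $i$.

Let $\mu_x$ be the measure obtained by fixing $u_0=x$, summing over $N\ge1$
and $u_1,\dots,u_N$, and averaging over the configurations. We restrict it
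to the outcomes with $I_S=1$ for at least one $S$. Thus $\mu_x$ does not
depend on $S$, and it respects all lattice symmetries. With
$\varepsilon=(-1)^{N-1}$, the iteration yields
\begin{align}
G_S&=1+K_SG_S,\label{eq:oz}\\
K_S(x,y)&=\int\varepsilon I_S\,\ind[u_N=y]\,d\mu_x.\label{eq:K}
\end{align}
The remainder after $N$ steps is at most the $\mu_x$-mass of the $N$th term.
It therefore tends to zero once $\mu_x$ is known to be finite, which is
part of Eq.~(\ref{eq:key}) below.

The new ingredient is a set that controls the dependence on $S$. In the full
lattice, let the backbone $B_i$ be the union of the occupied paths from
$u_{i-1}$ to $u_i$ in $\omega_i$. A \emph{feeler} of level $i$ is a
self-avoiding path from $u_{i-1}$, possibly of length zero, that avoids
$u_i$ and whose interior is occupied in $\omega_i$. Let $W$ be the union of
all the backbones and of all the feelers of level $i<N$ that end in
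$B_{i+1}$. It is a finite connected set containing $u_0,\dots,u_N$.

The event $E_i$ depends only on which paths from $u_{i-1}$ to $u_i$ are
present, and on which of their later sites belong to $A_{i-1}$. A site
$z\in S\setminus\{u_{i-1}\}$ belongs to $A_{i-1}$ precisely when a feeler of
level $i-1$ reaches it inside $S$. Consequently,
\begin{equation}
I_S=I_{S\cap W}.
\label{eq:local}
\end{equation}
We claim that, for fixed $m\ge0$ and $n\ge2$,
\begin{equation}
\int|W|^m\,\ind[\max(|W|,N+1)\ge n]\,d\mu_x\le C\Omega^{1-n/2}.
\label{eq:key}
\end{equation}
For $n=2$ the indicator is identically one.

To prove the claim, consider lists of $m+n$ sites of $W$, in which the last
$n$ sites are required to be distinct if $|W|\ge n$. There are at least
$|W|^m$ such lists. Given a list, and a set $S$ with $I_S=1$, we build a
skeleton by adding paths, called ears, one at a time.
\begin{enumerate}
\item By $E_1$ and Menger's theorem, $u_0$ and $u_1$ are neighbors or are
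joined by two occupied paths with disjoint interiors. The first ear runs
from $u_0$ to $u_1$ and back, along these paths or twice along the bond. Its
sites form the core of level 1.
\item For $i=2,\dots,N$, let $t$ be the last cut site before $u_i$ in level
$i$, or $t=u_{i-1}$ if there is none. By $E_i$, some occupied path $\alpha$
from $u_{i-1}$ to $t$ avoids $A_{i-1}$ after its first site. If $t$ is next
to $u_i$, let $\beta$ be the bond between them. Otherwise, Menger's theorem
gives two occupied paths $\beta$ and $\beta'$ from $t$ to $u_i$ with
disjoint interiors. They meet $\alpha$ only at $t$, since $t$ cannot be
bypassed. By $E_i$ again, $\beta$ contains a site $z\ne t$ of $A_{i-1}$.
\begin{enumerate}
\item Add an ear that follows $\alpha$ and $\beta$ from $u_{i-1}$ to $z$,
and then follows a feeler of level $i-1$ backward from $z$ until it first
meets the core of level $i-1$. This last part may have length zero.
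\item If $z\ne u_i$, add an ear that follows $\beta$ from $z$ to $u_i$ and
then $\beta'$ back to $t$.
\end{enumerate}
The sites of $\alpha$, $\beta$, and $\beta'$ so used form the core of level
$i$.
\item Each interior site of an ear is assigned the level in which it was
found occupied. Let $\Gamma_i$ consist of $u_{i-1}$ and the sites assigned
level $i$ so far. Treat each site $\xi$ of the list in turn.
\begin{enumerate}
\item If $\xi\in B_i$ for some $i$, take an occupied path from $u_{i-1}$ to
$u_i$ through $\xi$. Unless $\xi\in\Gamma_i$, follow it both ways from $\xi$
until it meets $\Gamma_i$, and add this piece as an ear.
\item Otherwise, $\xi$ is interior to a feeler of some level $i$ that ends
at a site $z\in B_{i+1}$. First apply step 3(a) to $z$ in level $i+1$. Then,
unless $\xi\in\Gamma_i$, follow the feeler both ways from $\xi$ until it
meets $\Gamma_i\cup\{z\}$, and add this piece as an ear.
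\end{enumerate}
\end{enumerate}
No site is assigned the same level twice, and we regard a site with two
levels as two points of the skeleton. Every ear after the first joins two
\emph{different} lattice sites on earlier ears. In step 2(a) this holds
because a feeler of level $i-1$ avoids $u_{i-1}$, and in the other steps it
follows from self-avoidance.

Now mark the $u_i$, the points $z$ and $\xi$, and the ends of all ears. Let
$\nu$ be the number of marks other than the root $u_0$. On the event in
Eq.~(\ref{eq:key}), we have $\nu\ge\max(N,n-1)$. There are at most
$2N+2(m+n)$ ears, and each has between $1$ and $3+6(m+n)$ interior marks.
The number of abstract diagrams, including their labels and levels, is at
most $C^N$. Indeed, each level allows a bounded number of arrangements, and
each site of the list allows a number that is polynomial in $N$.

Fix a diagram and the positions of its marks. Apply the BK inequality to the
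independent variables indexed by a site and a level. It gives a factor $p$
for each mark other than the root, and a factor $\tau$ for each segment
between consecutive marks. For the last segment of an ear we use
$\delta+\tau$, to allow for length zero. We sum over the interior marks of
one ear at a time, beginning with the last ear added. An ear with $k$
interior marks and displacement $y$ between its ends contributes
\[
T^{*k}(y)+p^{-1}T^{*(k+1)}(y).
\]
By Eq.~(\ref{eq:conv}), this is at most $C\Omega^{-k/2}$ for $y\ne0$, and at
most $C\Omega^{-(k-1)/2}$ for the first ear. The diagram therefore
contributes at most $C^N\Omega^{-(\nu-1)/2}$. Summing over diagrams and over
$N$ proves Eq.~(\ref{eq:key}).

For finite $S$, Eq.~(\ref{eq:oz}) says that $K_S=1-G_S^{-1}$, so $K_S$ is
symmetric. Equation~(\ref{eq:local}) and dominated convergence extend this
symmetry to infinite $S$. The outcomes with $N=1$ and $u_1$ next to $u_0$
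contribute exactly $pJ$, restricted to $S$. Let $\mu'_x$ be $\mu_x$ without
these outcomes, so that Eq.~(\ref{eq:key}) applies to it with $n=3$.

Finally, let $h_a$ be the difference between the largest and the smallest
$a$th coordinate in $W$. Connectedness gives $\sum_ah_a\le|W|$. By symmetry
among the axes, replacing a factor $|W|^m$ by $h_1^m$ therefore gains a
factor $1/d$ in Eq.~(\ref{eq:key}) when $m\ge1$. In particular,
\begin{equation}
\int h_1^m\,d\mu'_x\le C\Omega^{-3/2}.
\label{eq:width}
\end{equation}

\section{Results}
\label{sec:res}

We first use the kernel $K$ to express criticality in the bulk. We then
construct $b_\infty$ from a half-space problem and expand it. The last step
shows that the edges of the cube change the answer by at most $C_dL^{-2}$.

\subsection{Bulk criticality}
\label{ssec:bulk}

For $p<p_c$, summing Eq.~(\ref{eq:oz}) gives $\sum_yK(0,y)=1-1/\chi$. By
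Eqs.~(\ref{eq:local}) and (\ref{eq:key}), this sum differs from
$\sum_yK_{\Lambda_L}(0,y)$ by at most $C/L$, uniformly in $p\le p_c$. It is
thus continuous in $p$ up to $p_c$, and
\begin{equation}
\sum_yK(0,y)\le1,\quad\text{with equality at }p=p_c.
\label{eq:sumrule}
\end{equation}

To evaluate the sum, we use the classical idea of expanding an inverse
correlation matrix in star graphs~\cite{domb}, with an error controlled by
Eq.~(\ref{eq:key}). For a finite set $Y$, put
\[
\gamma_Y=\sum_{Z\subset Y}(-1)^{|Y\setminus Z|}K_Z,
\]
where $K_Z$ is extended by zero. The same transform of $I_Z$ vanishes unless
$Y\subset W$, by Eq.~(\ref{eq:local}). M\"obius inversion then gives
\begin{equation}
K_S(x,y)=\sum_{\substack{Y\subset S\\|Y|<n}}\gamma_Y(x,y)
+\int\varepsilon R_S\ind[u_N=y]\,d\mu_x,
\label{eq:star}
\end{equation}
where $R_S$ depends on $S$ only through $S\cap W$, and
$|R_S|\le C|W|^n\ind[|W|\ge n]$. The last term has row sums
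$O(\Omega^{1-n/2})$. Three properties of $\gamma_Y$ limit the number of
terms to be computed.

First, $\gamma_Y=0$ unless $Y$ is a \emph{star}, meaning a bond or a
two-connected set. Suppose that $Y=Y_1\cup Y_2$, where the two parts are
proper subsets, share one site $z$, and are not otherwise adjacent. Then
$G_Y=G_{Y_i}$ on $Y_i$, and $G_Y(x,y)=G_{Y_2}(x,z)G_{Y_1}(z,y)$ for
$x\in Y_2$ and $y\in Y_1$. For $y\in Y_1$, Eq.~(\ref{eq:oz}) shows that
$K_{Y_1}G_Y(\cdot,y)$ is the restriction of $G_Y(\cdot,y)-\delta_y$ to
$Y_1$, and that $K_{Y_2}G_Y(\cdot,y)$ is its restriction to
$Y_2\setminus\{z\}$. The case $y\in Y_2$ is the same, so
$K_Y=K_{Y_1}+K_{Y_2}$. This additivity is immediate for disconnected parts.
Hence $K_Z=K_{Z\cap Y_1}+K_{Z\cap Y_2}$ for all $Z\subset Y$, and the
alternating sum vanishes.

Second, the entries of $\gamma_Y$ are rational functions of $p$ with integer
Taylor coefficients, and they are $O(p^{|Y|-1})$. To see the latter, give
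each site $z$ its own probability $p_z$ and expand $K_Y$ in powers of
$G_Y-1$. In row $x$, deleting a site $z\ne x$ amounts to setting $p_z=0$.
The alternating sum thus keeps only those monomials that contain every $p_z$
with $z\ne x$.

Third, a star spans $r\le|Y|/2$ axes. A cycle uses each of its axes at least
twice, and a two-connected set is built from a cycle by adding paths between
distinct old sites. A path with $k$ new sites has $k+1$ steps. At least one
is along an old axis and each new axis is used twice or more, so it adds at
most $k/2$ axes.

The $r$ axes can be chosen in $\binom dr$ ways, so each shape contributes
$O(\Omega^{r+1-|Y|})$ to Eq.~(\ref{eq:sumrule}). At $p=p_c$, that equation
takes the form
\[
1=\Omega p+\Omega^{-1}P_n(\Omega p,\Omega^{-1})+O(\Omega^{1-n/2}),
\]
with a polynomial $P_n$ that has rational coefficients. Repeated
substitution, as in Ref.~\cite{vdhsl} for bonds, expands $\Omega p_c$ to any
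order in $1/\Omega$ with rational coefficients.

\begin{table}
\caption{Stars that contribute to Eq.~(\ref{eq:sumrule}) through order
$\Omega^{-2}$. The third column counts them up to translation.}
\label{table:stars}
\begin{ruledtabular}
\begin{tabular}{lccc}
Star&$r$&Number&$\sum_{x,y}\gamma_Y(x,y)$\\\hline
Bond&1&$d$&$2p/(1+p)$\\
Square&2&$\binom d2$&$-12p^3+40p^4-72p^5+\cdots$\\
Hexagon&3&$4\binom d3$&$-30p^5+\cdots$\\
Two faces&3&$12\binom d3$&$8p^5+\cdots$
\end{tabular}
\end{ruledtabular}
\end{table}

For an error of order $\Omega^{-3}$, we take $n=8$ and keep the stars with
$|Y|-1-r\le2$. These have at most six sites, and $r=3$ if they have six. Two
lattice sites have at most two common neighbors. Therefore no star has five
sites, and a star with six sites contains a cycle of length six. If that
cycle spans three axes, it lies in a unit cube. The star is then a cube with
two corners removed. Opposite corners leave a hexagon, and adjacent corners
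leave two faces. The remaining choice does not leave a star.

The weights in Table~\ref{table:stars} follow from $K_Y=1-G_Y^{-1}$ by
subtracting the weights of the smaller stars in $Y$. For the bond, the
square, and the hexagon, every row of $G_Y$ has the same sum, namely
\begin{gather*}
1+p,\qquad1+2p+2p^2-p^3,\\
1+2p+2p^2+2p^3+2p^4-3p^5,
\end{gather*}
respectively. For two faces, group the sites into the two shared ones and
the four others. On vectors that are constant on these groups, $G_Y$ acts as
\[
\begin{pmatrix}
1+p&2p+4p^2-2p^3\\
p+2p^2-p^3&1+p+p^2+3p^3-p^4-p^5
\end{pmatrix}.
\]
Inverting it gives
\[
\sum_{x,y}K_Y(x,y)=14p-14p^2-10p^3+66p^4-122p^5+\cdots,
\]
and subtracting seven bonds and two squares leaves $8p^5+O(p^6)$.

Let $a_r$ be the total contribution to Eq.~(\ref{eq:sumrule}) from the stars
in the table that span $r$ axes. Up to errors $O(\Omega^{-3})$,
\begin{gather*}
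a_1=\frac{\Omega p}{1+p},\qquad
a_2=\frac{\Omega(\Omega-2)}{2}(-3p^3+10p^4),\\
a_3=-\tfrac12\Omega^3p^5,\qquad a_1+a_2+a_3=1.
\end{gather*}
To the same accuracy, the solution is
\begin{gather}
\Omega p_c=1+\frac{5}{2\Omega}+\frac{31}{4\Omega^2},\label{eq:pc}\\
a_2=-\frac{3}{2\Omega}-\frac{13}{4\Omega^2},\qquad
a_3=-\frac{1}{2\Omega^2}.\label{eq:a}
\end{gather}
Equation~(\ref{eq:pc}) agrees with the series of Ref.~\cite{gsr}, proved to
this order in Ref.~\cite{hm2}. This provides an independent check of the
table.

\subsection{Surface criticality}
\label{ssec:surf}

Let $p=p_c$ and $H=\{x:x_1\ge0\}$, and call $x_1$ the depth of $x$. We shall
find a function $f$ of the depth that satisfies
\begin{equation}
(1-K_H)f=\ind[x_1=0]
\label{eq:half}
\end{equation}
and has a limit deep in the bulk. That limit will be $b_\infty$.

For $x$ at depth $i\ge0$, let $k(i,l)$ be the sum of $K_H(x,y)$ over the
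sites $y$ at depth $l\ge0$. This kernel is symmetric. By
Eq.~(\ref{eq:sumrule}),
\[
v(i)\equiv1-\sum_lk(i,l)=\sum_y[K(x,y)-K_H(x,y)].
\]
We remove the contribution of $pJ$ by writing $\tilde v=v-p\delta_0$ and
$\tilde k(i,l)=k(i,l)-p\ind[|i-l|=1]$. Equations~(\ref{eq:K}) and
(\ref{eq:local}) give
\begin{equation}
|\tilde v(i)|\le\mu'_0(h_1>i),\quad|\tilde k(l+r,l)|\le\mu'_0(h_1\ge r)
\label{eq:tails}
\end{equation}
for $r\ge1$.

Write $f(i)=\sum_{s=0}^ig(s)$, where
$\|g\|\equiv\sum_s(1+s)^5|g(s)|<\infty$. At depth $i$, the left side of
Eq.~(\ref{eq:half}) is $v(i)f(i)+\sum_lk(i,l)[f(i)-f(l)]$. Sum this over
$i\ge j$. The series converges absolutely, and the terms with $i,l\ge j$
cancel by symmetry. Equation~(\ref{eq:half}) is therefore equivalent to
$\mathcal Mg=\delta_0$, where
\begin{equation}
\mathcal M(j,s)=\sum_{i\ge\max(j,s)}\Bigl[v(i)+\sum_{l<\min(j,s)}k(i,l)\Bigr].
\label{eq:M}
\end{equation}
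We have $\mathcal M=p+\mathcal A$, where $\mathcal A$ is the same expression
in $\tilde v$ and $\tilde k$. For given $s$ and $r=i-l$, there are at most
$r^2$ triples $(i,l,j)$ in the double sum, and each has
$1+j\le r(1+s)$. Hence the operator norm satisfies
\begin{equation}
\|\mathcal A\|\le\sum_i(1+i)^6|\tilde v(i)|
+\sum_{r\ge1}r^7\sup_l|\tilde k(l+r,l)|.
\label{eq:norm}
\end{equation}
By Eqs.~(\ref{eq:tails}) and (\ref{eq:width}), the right side is at most
$C\int h_1^8\,d\mu'_0\le C\Omega^{-3/2}$, which is less than $p/2$. Thus
$\mathcal M$ is invertible, with $\|\mathcal M^{-1}\|\le2\Omega$. We define
\begin{equation}
g=\mathcal M^{-1}\delta_0,\qquad b_\infty=\sum_sg(s).
\label{eq:binf}
\end{equation}
The function $q=b_\infty-f$ then obeys
\begin{equation}
|q(j)|\le2\Omega(1+j)^{-5}.
\label{eq:q}
\end{equation}

To expand $b_\infty$, insert Eq.~(\ref{eq:star}) into $v$ and into the
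off-diagonal part of $k$. Only stars that span the first axis contribute,
and their other axes can be chosen in $\binom{d-1}{r-1}$ ways. The remainder
in Eq.~(\ref{eq:star}) contributes to $v(i)$ only if $h_1>i$, and to
$k(i,l)$ only if $h_1\ge|i-l|$. Its contribution to the bound in
Eq.~(\ref{eq:norm}) is thus at most
\[
C\int h_1^8|W|^n\ind[|W|\ge n]\,d\mu_0\le C\Omega^{-n/2}.
\]
Together with the expansion of $\Omega p_c$, this shows that
$p^{-1}\mathcal A$ has an asymptotic expansion in positive powers of
$1/\Omega$, in operator norm and to all orders. Its coefficients are
rational matrices of finite range. The Neumann series for
$(1+p^{-1}\mathcal A)^{-1}$ now gives the expansions of $p_cb_\infty$ and
$b_\infty/\Omega$ to all orders, with rational coefficients.

For the first three terms, take $n=8$ again. The stars that are not in
Table~\ref{table:stars} contribute $O(\Omega^{-4})$, since one of their axes
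is now prescribed. Those in the table lie in a unit cube, so they cannot
leave $H$ if they contain a site of positive depth. Consequently,
\begin{equation}
\sum_{i\ge1}(1+i)^6|v(i)|=O(\Omega^{-4}).
\label{eq:deep}
\end{equation}
At a site $x$ of depth zero, $v(0)$ collects the stars that contain $x$ and
leave $H$. A star in the table that spans $r$ axes extends from $x$ along
exactly $r$ of the $\Omega$ unit vectors. By symmetry, a fraction $r/\Omega$
of $a_r$ comes from stars that leave $H$. Hence
\begin{align}
\Omega v(0)&=a_1+2a_2+3a_3+O(\Omega^{-3})\nonumber\\
&=1-\frac{3}{2\Omega}-\frac{17}{4\Omega^2}+O(\Omega^{-3}),
\label{eq:v0}
\end{align}
where we have used $a_1+a_2+a_3=1+O(\Omega^{-3})$ and Eq.~(\ref{eq:a}).

Equations~(\ref{eq:M}) and (\ref{eq:deep}) show that
$\mathcal M\delta_0=v(0)\delta_0+e$ with $\|e\|=O(\Omega^{-4})$. Applying
$\mathcal M^{-1}$ and summing the entries gives
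$1=v(0)b_\infty+O(\Omega^{-3})$. Therefore
\[
\frac{b_\infty}{\Omega}=1+\frac{3}{2\Omega}+\frac{13}{2\Omega^2}
+O(\Omega^{-3}),
\]
which is Eq.~(\ref{eq:main2}). Multiplication by Eq.~(\ref{eq:pc}) gives
$p_cb_\infty=1+4/\Omega+18/\Omega^2+O(\Omega^{-3})$, which is
Eq.~(\ref{eq:main3}). If only the bonds were kept, the same calculation
would give $b'_\infty=\Omega/(\Omega-1)$, the Cayley-tree value noted in
Ref.~\cite{bmk}. The squares already raise its first correction by a factor
of four.

\subsection{Finite-size correction}
\label{ssec:edge}

It remains to compare the cube with its faces. The error comes from the
places where two faces meet, so we first consider the wedge
$Q=\{x:x_1,x_2\ge0\}$. We claim that, at $p_c$,
\begin{equation}
\sum_{y\in Q}\frac{G_Q(x,y)}{(1+y_1+y_2)^5}\le\frac{C_d}{(1+x_1+x_2)^2}.
\label{eq:wedge}
\end{equation}
By monotone convergence, it suffices to prove this uniformly in $p<p_c$. We
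do so by constructing a supersolution.

Let $\ell$ be a large absolute constant, and put $s=x_1+\ell$,
$t=x_2+\ell$, $r=(s^2+t^2)^{1/2}$, and $\sigma=\min(s,t)$. Define
\[
F=\frac{st}{r^4}-\frac1{r^3}-\frac1{(st)^3}.
\]
The first term is harmonic in the plane, so
\[
w\equiv-\nabla^2F=9r^{-5}+12(st)^{-3}(s^{-2}+t^{-2}).
\]
This is comparable to $r^{-5}+\sigma^{-5}r^{-3}$, and it changes by at most
a constant factor when $s$ and $t$ change by at most a factor of two. For
$\sigma\ge2$ we have $0<F\le\sigma r^{-3}$, and the fourth derivatives of
$F$ are at most $C(r^{-6}+\sigma^{-7}r^{-3})\le Cw/\sigma$. We can thus fix
$\ell\ge3$, independently of $d$, such that
\[
\sum_{y\sim x}\bigl[F(x)-F(y)\ind[y\in Q]\bigr]\ge\tfrac12w(x)
\]
for all $x\in Q$, where the sum runs over the neighbors of $x$.
Equation~(\ref{eq:sumrule}) then gives
\begin{multline}
(1-K_Q)F(x)\ge\tfrac p2w(x)\\
+\int\varepsilon\bigl[I_{\Zd}F(x)-I_QF(u_N)\bigr]d\mu'_x.
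\label{eq:super}
\end{multline}

Put $h=h_1+h_2$ and split the integral into two parts. On the event
$h\le\frac12\min(x_1,x_2)$, we have $W\subset Q$ and hence $I_Q=I_{\Zd}$.
The signed measure $\varepsilon I_{\Zd}\mu'_x$ on this event is invariant
under reflection and exchange of the first two axes about $x$. In the Taylor
expansion of $F(u_N)$ about $x$, the terms of first and third order
therefore cancel, and those of second order give a multiple of
$\nabla^2F$. This part is at most $Cw(x)\int h^4\,d\mu'_x$ in absolute
value.

On the complementary event, $h\ge1$ and $\sigma\le Ch$. If $u_N\in Q$, then
$\sigma(u_N)\le Ch$ and $r(x)\le Ch\,r(u_N)$. The integrand is therefore at
most
\[
Ch^4r^{-3}\le Ch^9\sigma^{-5}r^{-3}\le Ch^9w(x)
\]
in absolute value. By Eq.~(\ref{eq:width}), the whole integral in
Eq.~(\ref{eq:super}) is $O(\Omega^{-3/2})w(x)$. Hence
$(1-K_Q)F\ge w/(4\Omega)$ for large $d$.

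Since $G_Q$ and $K_Q$ are symmetric, Eq.~(\ref{eq:oz}) also gives
$G_Q(1-K_Q)=1$. For $p<p_c$ both matrices have bounded absolute row sums, so
this identity may be applied to the bounded function $F$. As $G_Q\ge0$, we
obtain $G_Qw\le4\Omega F\le4\Omega r^{-2}$. Since $w\ge9r^{-5}$, this proves
Eq.~(\ref{eq:wedge}).

We now return to $p=p_c$ and $\Lambda=\Lambda_L$. For each face $\phi$, let
$j_\phi(x)$ be the distance from $x$ to that face, measured inward. Put
$H_\phi=\{j_\phi\ge0\}$ and $q_\phi(x)=q(j_\phi(x))$. Let $n(x)$ be the
number of faces that contain $x$, and let $V_S(x)=1-\sum_yK_S(x,y)$.
Consider the trial function
\[
\Phi=b_\infty-\sum_\phi q_\phi
\]
on $\Lambda$. Using Eq.~(\ref{eq:half}) for each face, we find
$(1-K_\Lambda)\Phi=n+\rho$, where
\[
\rho=b_\infty\Bigl(V_\Lambda-\sum_\phi V_{H_\phi}\Bigr)
+\sum_\phi(K_\Lambda-K_{H_\phi})q_\phi.
\]
We show that
\begin{equation}
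|\rho(x)|\le C_d\sum_{\phi\ne\psi}[1+j_\phi(x)+j_\psi(x)]^{-5}.
\label{eq:rho}
\end{equation}

By Eq.~(\ref{eq:sumrule}), $V_S(x)=\int\varepsilon(I_{\Zd}-I_S)\,d\mu_x$. In
the first term of $\rho$, the combined integrand vanishes by
Eq.~(\ref{eq:local}) unless $W$ leaves two different half-spaces $H_\phi$
and $H_\psi$. In that case $1+j_\phi(x)+j_\psi(x)\le2|W|$, and
Eq.~(\ref{eq:key}) with $m=5$ gives the required bound.

In the second term, $I_\Lambda=I_{H_\phi}$ unless $W$ leaves some $H_\psi$
with $\psi\ne\phi$, which forces $1+j_\psi(x)\le|W|$. If either indicator is
nonzero, then $u_N\in H_\phi$ and
$1+j_\phi(x)\le|W|[1+j_\phi(u_N)]$. By Eq.~(\ref{eq:q}), the integrand is at
most
\[
C_d|W|^{10}\sum_{\psi\ne\phi}[1+j_\phi(x)]^{-5}[1+j_\psi(x)]^{-5}.
\]
Equation~(\ref{eq:key}) with $m=10$ completes the proof of
Eq.~(\ref{eq:rho}).

The right side of Eq.~(\ref{eq:rho}) also bounds $n-\ind[n>0]$, which is
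nonzero only where two faces meet. We may drop the pairs of opposite faces
from that bound at the cost of a constant. Indeed, they have
$j_\phi+j_\psi=2L$, while every pair has $j_\phi+j_\psi\le4L$. For adjacent
faces, $H_\phi\cap H_\psi$ is a wedge that contains $\Lambda$, so
Eq.~(\ref{eq:wedge}) applies to $G_\Lambda$. It follows that
\[
\sum_yG_\Lambda(0,y)\bigl\{|\rho(y)|+n(y)-\ind[n(y)>0]\bigr\}\le C_dL^{-2}.
\]
On the other hand, $G_\Lambda(n+\rho)=\Phi$, and
$|\Phi(0)-b_\infty|\le C_dL^{-5}$ by Eq.~(\ref{eq:q}). Finally,
\begin{align*}
b(L)&=\sum_yG_\Lambda(0,y)\ind[n(y)>0],\\
b'(L+1)&=p_c\sum_yG_\Lambda(0,y)n(y),
\end{align*}
where the second identity holds because each surface point of
$\Lambda_{L+1}$ has at most one neighbor in $\Lambda_L$. Together these
relations prove Eq.~(\ref{eq:main1}).

\section{Summary}
\label{sec:sum}

We studied the critical midpoint cluster of site percolation by means of a
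lace expansion in an arbitrary region. For sufficiently large $d$, the
expected number of surface points converges, and its limit is determined by
a one-dimensional problem across the layers of a half-space. The limit has
an expansion to all orders in $1/d$, each order of which is a finite sum
over star graphs. The leading terms prove both large-dimension conjectures
of Ref.~\cite{bmk}. The next terms show that $b_\infty-2d$ tends to $3/2$,
and that $b'_\infty$ approaches one from above as $1+2/d$.

The argument does not give a numerical value of $d_0$, so it makes no
statement about the simulated dimensions $d\le10$. In particular, it does
not decide whether $b$ is bounded at $d=6$, as was concluded in
Ref.~\cite{bmk}. For large $d$, Eq.~(\ref{eq:main1}) shows that the
correction exponent $\Delta$ is at least two. We have not proved a matching
lower bound on the correction.

\end{document}
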